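# Near-Optimal Space for Single-Pass Estimation of the Clustering Coefficient Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

The binned degree-wise clustering coefficient records how the density of triangles around a node varies with its degree. Boldrin and Seshadhri recently gave the first one-pass streaming algorithm for it, without a lower bound on space.

We give an algorithm whose space bound is never larger than theirs, up to polylogarithmic factors, and can be polynomially smaller. It has no additive error and needs no advance knowledge of triangle statistics. We also prove a lower bound for every feasible value of the number of edges and of their bin statistics. The two bounds agree up to polylogarithmic factors for every constant accuracy ε. They agree in their dependence on ε as well for exact bins, for bins with few triangles per node, and when nothing is assumed about how triangles overlap. In the remaining cases a factor of at most 1/ε separates them.

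## 1 Introduction

The local clustering coefficient of a node is the probability that two of its neighbors, chosen at random, are adjacent. Averaging it over nodes of similar degree gives a standard summary of a network [16]. In a stream this summary is harder to obtain than a triangle count, because an algorithm must decide which edges to keep before it knows the degrees of their endpoints.

Boldrin and Seshadhri [3] addressed this with the algorithm BOLIDE. For a degree bin $D=[L,U)$, let $C(D)$ be the number of its nodes and $T(D)$ the sum of their triangle counts. Let $\Delta_V(D)$ and $\Delta_E(D)$ bound how many of these triangles share a node of the bin or an edge. On a graph with $n$ nodes and $m$ edges, their main theorem gives expected space

$$
\widetilde O\left(\frac n{\eta^2}\max_{D:\,U\le\tau}\Big(\frac1{C(D)}+\frac{\Delta_V(D)}{T(D)}\Big)+\frac m{\varepsilon\tau}+\frac m\varepsilon\Big(\eta+\max_D\sqrt{\frac{\Delta_E(D^+)}{T(D^-)}}\Big)\right). \tag{1}
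$$

Bins below the threshold $\tau$ receive relative error $\varepsilon$ plus additive error $\eta$. Bins above it receive a guarantee in terms of a slightly smaller bin $D^-$ and a slightly larger bin $D^+$. We ask how much space the problem really needs.

*Problem definition.* The edges of a simple graph arrive once each, in an arbitrary order. After the stream, the algorithm receives a bin, an accuracy $\varepsilon$, and a slack $\lambda\ge0$ for the boundaries of the bin. It must estimate the node-averaged and wedge-averaged clustering coefficients of that bin.

### 1.1 Our contributions

- We give a one-pass algorithm (Theorem 4.2) that, with $\theta=\varepsilon^2T$, needs space $\widetilde O(\Phi(N,\Gamma))$, where
$$
\Phi(N,\Gamma)=\min\left\{m,\ \frac{m\Delta_E}{\theta}+\frac{m\sqrt{\min(\Gamma,\theta)}}{\theta}+\sqrt{\frac{mN}{\theta}}+N\min\Big(1,\frac{\Delta_V}{\theta}\Big)\right\}. \tag{2}
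$$
Here $N=\min(n,m/(\lambda+1))$, and $\Gamma$ bounds the number of relevant triangles at any node. Compared with (1), the additive error disappears and the sampling rate $\sqrt{\Delta_E/\theta}$ charged for heavy edges is squared.
- We prove that all four terms are necessary (Theorem 5.2). For constant $\varepsilon$, this determines the space complexity up to polylogarithmic factors for all feasible $m,L,C,T,\Delta_E,\Delta_V,\lambda$.
- The dependence on $\varepsilon$ is also optimal when $\lambda=0$ or $T\le CL$ (Corollary 5.3). In terms of $m,L,C,T,\lambda$ alone, it is optimal in the whole range (Corollary 5.4).

We do not determine the exact dependence on $\varepsilon$ of the second term of (2) when $\lambda>0$ and $T>CL$.

## 2 Preliminaries

The graph has node set $[n]$ and $m$ edges. A node $v$ has degree $d_v$ and lies in $t_v$ triangles. For a nonempty set $Q$ of nodes of degree at least two, put

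$$
\mathrm{NDCC}(Q)=\frac1{|Q|}\sum_{v\in Q}\frac{t_v}{\binom{d_v}2},\qquad
\mathrm{WDCC}(Q)=\frac{\sum_{v\in Q}t_v}{\sum_{v\in Q}\binom{d_v}2}.
$$

For a set $D$ of degrees, let $V_D=\{v:d_v\in D\}$, $C(D)=|V_D|$, $T(D)=\sum_{v\in V_D}t_v$ and $\Delta_V(D)=\max_{v\in V_D}t_v$. Among the triangles that meet $V_D$, let $\Delta_E(D)$ be the largest number through one edge. Let $\Gamma(D)$ be the largest number through one node, which need not be in $V_D$.

A *bin* is an integer interval $D=[L,U)$ with $2\le L<U\le 2L$. Any other constant ratio would change only constants. For an integer $\lambda\ge 0$, let $D^-=[L+\lambda,U-\lambda)$ and $D^+=[L-\lambda,U+\lambda)$.

**Definition 2.1 (Estimate).** Let $\varepsilon\in(0,1/2)$ and $0\le\lambda\le\varepsilon L$. An *$(\varepsilon,\lambda)$-estimate* of NDCC on $D$ is a number in $(1\pm\varepsilon)\,\mathrm{NDCC}(Q)$ for some set $Q$ with $V_{D^-}\subseteq Q\subseteq V_{D^+}$. The definition for WDCC is the same.

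For $\lambda=0$ this is a multiplicative approximation on the exact bin, so it implies the low-degree guarantee of [3]. For $\lambda=\lfloor\varepsilon L\rfloor$ it implies their high-degree guarantee, which sandwiches the numerator and denominator separately.

"With high probability" means with probability $1-n^{-c}$ for any desired constant $c$. The notations $\widetilde O$ and $\widetilde\Theta$ hide factors polylogarithmic in $n$ and $1/\varepsilon$.

## 3 Related Work

The closest work is [3]. Earlier, Kutzkov and Pagh [12] studied the streaming complexity of the clustering coefficients of individual high-degree nodes. The degree distribution alone was treated in [17, 2]. Like [17, 3], we estimate degrees by the sample-and-hold method [6].

For the total triangle count, Pagh and Tsourakakis [14] obtained a linear dependence on $\Delta_E/T$. Kallaugher and Price [10] introduced a per-node parameter and combined node and edge sampling at several scales. Jayaram and Kallaugher [9] gave the optimal insertion-only algorithm for constant accuracy. Our sampler and its variance calculation extend theirs. The additional difficulty is that the node whose degree matters need not be the center of the sampled wedge. Etgar et al. [7] study counting without prior knowledge of $T$ in random-order streams, where the space adapts to the input. Our budget is fixed in advance.

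The first two terms of our lower bound build on the reduction from Index in [4] and the reduction from Boolean Hidden Matching in [10]. We adapt the Fourier argument of Gavinsky et al. [8] and combine it with a direct sum in the style of [1]. A noisy variant of hidden matching appears in [11]. Encoding parities by doubled nodes is standard (see [18]), and recovering bits from approximate character sums is due to Dwork and Yekhanin [5]. Sawettamalya and Yu [15] recently proved a general gap-majority lemma. They deduced an $\Omega(\min\{m,mn/(\varepsilon^2T)\})$ bound for total triangle counting in a range of $T$.

## 4 One-Pass Algorithm

The algorithm knows $n$ and a budget $S\ge1$. It runs one sampler at polylogarithmically many settings and selects a setting when a query arrives.

*Degrees.* For each power of two $\mu\in[1,n]$, every endpoint of every arriving edge flips a *$\mu$-coin* with success probability $\min(1,c_1\ln n/\mu)$, where $c_1$ is a large constant. Let $\hat d_v$ count the edges at $v$ from its first success onward, including that edge. These coins are shared by all samplers. Thus $\hat d_v$ is defined for every node, although a sampler stores it only for a fraction $r$ of the nodes.

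*Triangles.* The *hub* of a triangle is the common node of its first two edges. We sample hubs at rate $p$ and their edges at rate $q=s/p$, so the overall edge rate is $s$. A triangle is credited to $v$ only if the degree of $v$ is tracked. To compensate, edges from a hub to a tracked node are sampled at a higher rate.

> **Algorithm 1: Sampler$(\mu,r,s,p)$**, for $s\le\min(p,r)$.
>
> Set $q=s/p$ and $p'=\min(p,r)$. Independently draw two pairwise independent hash functions $g,h:[n]\to[0,1)$. Start with empty sets $A,B,B'$ of ordered pairs and with all $\hat t_v=0$. For each arriving edge $\{u,w\}$:
>
> 1. For each endpoint $v$ with $h(v)<r$, increment its degree counter if it has one. Otherwise create a counter of value 1 if its $\mu$-coin succeeds.
> 2. For both orderings $(v,y)$ of $\{u,w\}$, and each $x$ with $(x,v)\in A$ and $(x,y)\in B$, add $1/(s\min(q,r))$ to $\hat t_v$.
> 3. For each $x$ with $(x,u),(x,w)\in B'$, add $p'/s^2$ to $\hat t_x$.
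> 4. For both orderings $(x,y)$ of $\{u,w\}$, using fresh independent coins:
>    - if $g(x)<p$ and $h(y)<r$, put $(x,y)$ in $A$ with probability $\min(1,q/r)$;
>    - if $g(x)<p$, put $(x,y)$ in $B$ with probability $q$;
>    - if $h(x)<p'$, put $(x,y)$ in $B'$ with probability $s/p'$.

The rates $r,s,p$ range over the powers of two in $[n^{-2},1]$, so hash values of $O(\log n)$ bits suffice. Only nonzero counters are stored. We run $\Theta(\log n)$ copies of each setting, independent apart from the $\mu$-coins. A copy is aborted if it stores more than $c_2S\log n$ items, for a large constant $c_2$. An aborted copy reports zero for every quantity.

*Estimates.* A query is answered as follows, where $c_0$ is a large constant.

> **Algorithm 2: Estimate$(D,\varepsilon,\lambda)$.**
>
> 1. Let $N=\min(n,m/(\lambda+1))$. Round $1+\lambda/16$, $\min(1,S/N)$ and $\min(1,S/m)$ down to powers of two $\mu$, $r$ and $s$. Write $Q=\{v:\hat d_v\in D\}$.
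> 2. For each $p\in[s,1]$, take the median of $\sum_{v\in Q}\hat t_v$ over the copies. Let $\widetilde T$ be twice the largest median.
> 3. Let $p$ be the least power of two that is at least both $s$ and $\min(1,\varepsilon^2s^2\widetilde T/c_0)$.
> 4. Using the copies with this $p$, return
> $$
> \frac{\operatorname{med}\sum_{v\in Q}\hat t_v/\binom{\hat d_v}2}{\operatorname{med}\sum_{v\in Q,\,h(v)<r}1/r}
> \qquad\text{and}\qquad
> \frac{\operatorname{med}\sum_{v\in Q}\hat t_v}{\operatorname{med}\sum_{v\in Q,\,h(v)<r}\binom{\hat d_v}2/r}.
> $$

Each copy can evaluate its sums, because $\hat t_v\neq0$ implies $h(v)<r$.

### 4.1 Analysis

In this section $T=T(D^-)$, while $C,\Delta_E,\Delta_V,\Gamma$ are evaluated on $D^+$. Proofs are in Appendix B.

**Lemma 4.1 (Variance).** Fix $Q\subseteq V_{D^+}$ and weights $\omega_v\in[0,1]$, and let $T_Q=\sum_{v\in Q}t_v$. For a sampler run without aborting, $\sum_{v\in Q}\omega_v\hat t_v$ has mean $\sum_{v\in Q}\omega_vt_v$ and variance at most

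$$
O(T_Q)\left[\Gamma\Big(\frac1p-1\Big)+\Delta_V\Big(\frac1r-1\Big)+\frac{\Delta_E}s+\frac{\Delta_E}{pr}+\frac p{s^2}+\frac1{sr}\right].
$$

**Theorem 4.2 (Space).** There is an absolute constant $c$ with the following property. The algorithm makes one pass and always uses $\widetilde O(S)$ bits. With high probability, it returns $(\varepsilon,\lambda)$-estimates of NDCC and WDCC simultaneously for all queries $(D,\varepsilon,\lambda)$ with $T>0$ and $S\ge c\,\Phi(N,\Gamma)$.

*Comparison with (1).* Since $N\le m$, the second and third terms of (2) are at most $m/\sqrt\theta$. The first term, capped at $m$, is at most $m\sqrt{\Delta_E/\theta}$. All three are therefore bounded by the last term of (1).

For the fourth term, a bin above $\tau$ uses $\lambda=\lfloor\varepsilon L\rfloor$, which gives $N\le m/(\varepsilon\tau)$. A bin below $\tau$ uses $\lambda=0$, and the term is at most $n\Delta_V/(\varepsilon^2T)$. This is covered by (1) if $\eta\le\varepsilon$, and otherwise (1) already exceeds $m$.

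The gain can be polynomial. Take constant $\varepsilon$, $\lambda=\lfloor\varepsilon L\rfloor$, $C=\Theta(L)$ and $T=\Theta(CL^2)$, which corresponds to a constant clustering coefficient. Then $\Delta_E=\Theta(L)$ and $\Gamma=O(L^2)$. Bound (1) is $\Omega(m/L)$, whereas (2) is $O(m/L^2)$.

## 5 Lower Bound

Fix a bin $D=[L,U)$. For positive integers $m,C,T,\Delta_E,\Delta_V$, write

$$
a=\min(\Delta_E,\Delta_V,L),\qquad b=\min(\Delta_E,C).
$$

**Definition 5.1 (Feasible parameters).** The parameters are *feasible* if

$$
CL\le2m,\quad \max(\Delta_E,\Delta_V)\le T\le\min(C\Delta_V,mb),\quad \Delta_V\le\min(m,2La),\quad \Delta_E\le\max(2a,b).
$$

The statistics of every graph with $T(D)>0$ are feasible. Indeed, an edge at a node of $V_D$ lies in at most $2a$ triangles. Also, any edge is opposite to at most $b$ nodes of $V_D$. The inequalities follow from these two facts by counting.

Let $\mathcal G$ be the class of graphs with $O(m)$ nodes and edges, with no degree in $D^+\setminus D^-$, and with

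$$
C(D)=O(C),\quad T(D)=\Omega(T),\quad \Delta_E(D)=O(\Delta_E),\quad \Delta_V(D)=O(\Delta_V),
$$

for suitable absolute constants. Define

$$
\Gamma_\varepsilon=\min(\Delta_V,\varepsilon^2m)+C\min(a,\varepsilon^2L),\qquad\text{so that}\quad \Gamma_1=\Delta_V+Ca.
$$

A node outside $V_D$ has at most $C(D)$ edges into $V_D$, so graphs in $\mathcal G$ have $\Gamma(D)=O(\Gamma_1)$. Theorem 4.2 thus solves the problem on $\mathcal G$ in space $\widetilde O(\Phi(\frac m{\lambda+1},\Gamma_1))$.

**Theorem 5.2 (Lower bound).** Let the parameters be feasible, $\varepsilon\le1/16$, $0\le\lambda\le\varepsilon L$ and $D^-\ne\emptyset$. Suppose a one-pass algorithm returns an $(\varepsilon,\lambda)$-estimate of NDCC, or of WDCC, with probability at least $2/3$ on every stream of a graph in $\mathcal G$. Then it uses

$$
\Omega\left(\Phi\Big(\frac m{\lambda+1},\Gamma_\varepsilon\Big)\Big/\log\frac1\varepsilon\right)\ \text{bits}.
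$$

The next two statements keep these assumptions on $\varepsilon,\lambda,D$.

**Corollary 5.3 (Optimality).** On $\mathcal G$, the upper and lower bounds are within a factor $\widetilde O(1/\varepsilon)$. If $\lambda=0$ or $T\le CL$, they are within a polylogarithmic factor. In particular, exact bins have space complexity

$$
\widetilde\Theta\left(\min\Big\{m,\ \frac{m(\Delta_E+\Delta_V)}{\varepsilon^2T}+\frac m{\varepsilon\sqrt T}\Big\}\right).
$$

**Corollary 5.4 (No overlap assumptions).** Let $m,C,T\ge1$ be the statistics of any graph for the bin $D$. If the conditions on $\Delta_E$ and $\Delta_V$ are dropped from $\mathcal G$, the space complexity is

$$
\widetilde\Theta\left(\min\Big\{m,\ \frac{m(C+L)}{\varepsilon^2T}+\frac m{\lambda+1}\min\Big(1,\frac{\min(L^2,m)}{\varepsilon^2T}\Big)\Big\}\right).
$$

*The cost of binning.* The third term of (2) arises because the degree of a node and the edge opposite to it may both be decided before anything connects them. Take $D=[2,4)$, $\lambda=0$, $\varepsilon=1/16$, $\Delta_E=\Delta_V=1$ and $C=T$. Our hard graphs for this term then have bounded degree and $\Theta(T)$ triangles. Counting all their triangles takes $\widetilde O(m/T)$ space [9], but estimating the coefficient of the bin takes $\Omega(m/\sqrt T)$.

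## 6 Conclusion

For constant accuracy, we have determined the one-pass space complexity of binned clustering coefficients, up to polylogarithmic factors, in terms of $m$ and the bin statistics of [3].

Two questions remain open. The first is the gap between $\Gamma_\varepsilon$ and $\Gamma_1$. Our reduction needs about $\varepsilon^{-2}$ disjoint sets of closing edges, and for $T>CL$ the graph may have no room for them. The second is the complexity when $n$ or $\Gamma$ is restricted separately. Theorem 4.2 benefits from both restrictions, while the lower bound imposes neither.

## Appendix A: Tools

Norms and Fourier coefficients on the cube are taken under the uniform measure. Information is measured in nats.

**Lemma A.1 (Hypercontractivity; see [13]).** For $f:\{\pm1\}^k\to\mathbb R$ and $\delta\in[0,1]$, we have $\sum_J\delta^{|J|}\hat f(J)^2\le\|f\|_{1+\delta}^2$.

**Lemma A.2.** Let $\xi=(\xi_1,\dots,\xi_k)$ have independent coordinates, and let $W$ be any random variable.

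1. $\sum_iI(\xi_i;W)\le I(\xi;W)$.
2. If a random set $J$ is independent of $(\xi,W)$ and contains each index with probability at most $\alpha$, then $I(\xi_J;W\mid J)\le\alpha I(\xi;W)$.
3. If the $\xi_i$ are uniform signs that can be guessed from $W$ with average error at most $1/10$, then $I(\xi;W)=\Omega(k)$.

*Proof.* By independence, conditioning on more coordinates can only increase the information between $\xi_i$ and $W$. The chain rule then gives (1). It also gives $I(\xi_J;W)\le\sum_{i\in J}I(\xi_i;W\mid\xi_{<i})$ for fixed $J$, and averaging proves (2). Part (3) follows from (1), Fano's inequality and concavity of the binary entropy. ∎

## Appendix B: Additional Proofs

### B.1 The algorithm

**Proof of Lemma 4.1.** We treat the contributions of steps 2 and 3 of the sampler separately. The variance of their sum is at most twice the sum of their variances.

*Step 2.* Consider a triple $(x,v,y)$ that forms a triangle with hub $x$ and has $v\in Q$. It is counted exactly when four independent events occur: $g(x)<p$, $h(v)<r$, the $A$-coin of $(x,v)$ succeeds, and the $B$-coin of $(x,y)$ succeeds. With $q_1=\min(q,r)$, this has probability $pq_1q=sq_1$. Its contribution to $\hat t_v$ therefore has mean one.

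The covariance of two contributions is $1/\pi-1$, where $\pi$ is the product of the probabilities of their shared events. This needs only pairwise independence of $g$ and $h$. For a fixed triple, the triples $(x',v',y')$ that share an event with it are as follows.

| Relation | Number, at most | Covariance, at most |
|---|---|---|
| $x'\ne x,\ v'=v$ | $\Delta_V$ | $1/r-1$ |
| $x'=x,\ v'\ne v,\ y'\ne y$ | $2\Gamma$ | $1/p-1$ |
| $x'=x,\ v'\ne v,\ y'=y$ | $\Delta_E$ | $1/s$ |
| $x'=x,\ v'=v,\ y'\ne y$ | $\Delta_E$ | $1/(pq_1)$ |
| identical | $1$ | $1/(sq_1)$ |

There are at most $T_Q$ triples, the weights are at most one, and $1/q_1\le p/s+1/r$. Summing gives the claimed bound.

*Step 3.* A triangle with hub $v\in Q$ is counted with probability $p'(s/p')^2=s^2/p'$, so its contribution has mean one. Triangles with different hubs are uncorrelated. With the same hub there are three cases:

- The triangle itself contributes variance at most $p'/s^2\le p/s^2$.
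- At most $2\Delta_E$ triangles share one of its first two edges, each with covariance at most $1/s$.
- At most $\Delta_V$ others have covariance $1/p'-1\le(1/p-1)+(1/r-1)$.

Since $\Delta_V\le\Gamma$, the bound follows again. Every triangle at $v$ is handled by exactly one of the two steps, which gives the mean. ∎

**Proof of Theorem 4.2.** There are polylogarithmically many copies, each holding $O(S\log n)$ items of $O(\log n)$ bits. This proves the space bound.

*Degrees.* The event $d_v-\hat d_v\ge\mu$ requires $\mu$ initial failures, so it has probability at most $n^{-c_1}$. By a Chernoff bound, the number of successful $\mu$-coins is $O((1+m/\mu)\log n)$ with high probability. Fix coins for which this bound holds and $d_v-\hat d_v<\mu$, for all $v$ and $\mu$.

Consider a query satisfying the hypotheses. We have $0\le d_v-\hat d_v\le\lambda/16$, so $Q$ is a fixed set with $V_{D^-}\subseteq Q\subseteq V_{D^+}$. For $v\in Q$,

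$$
1\le\binom{d_v}2\Big/\binom{\hat d_v}2\le(1+\varepsilon/16)(1+\varepsilon/8)\le1+\varepsilon/4. \tag{3}
$$

Since $\mu\ge(\lambda+1)/32$ and $m\ge\lambda+1$, only $O(N\log n)$ nodes have $\hat d_v>0$.

*Medians.* We have $s\le r$ because $N\le m$. A copy with the selected $\mu,r,s$ stores at most $6ms$ pairs and $O(rN\log n)$ degree counters in expectation. Each nonzero $\hat t_v$ belongs to an endpoint of a stored pair. By Markov's inequality, the copy aborts with probability at most $1/100$ if $c_2$ is large.

Apply Chebyshev's and Markov's inequalities to each copy, and a Chernoff bound across copies. With high probability:

- every median in Algorithm 2 is within ten standard deviations of the mean of the corresponding unaborted sum;
- every median in its step 2 is at most $4T_Q$.

These events depend on $D,\mu,r,s,p$ but not otherwise on $\varepsilon$. A union bound over polynomially many events thus covers all queries.

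*Choice of $p$.* If $S\ge m$, then $r=s=p=1$, all sums are exact, and (3) finishes the proof. Otherwise $S$ is at least $c$ times each of the four terms in (2). Take $c=2c_0$ and put $\theta_Q=\varepsilon^2T_Q\ge\theta$. Then

$$
\frac{\Delta_E}s\le\frac{\theta_Q}{c_0},\qquad
\min(\Gamma,\theta_Q)\le\frac{s^2\theta_Q^2}{c_0^2},\qquad
\frac1{sr}\le\frac{\theta_Q}{c_0},\qquad
\Delta_V\Big(\frac1r-1\Big)\le\frac{\theta_Q}{c_0}. \tag{4}
$$

To see this, it suffices to check them with $\theta$ in place of $\theta_Q$. The first two follow from $s\ge S/(2m)$. If $r=1$, the third follows from the first and the fourth is trivial. If $r<1$, then $S<N$ and $r\ge S/(2N)$, and both follow from the last two terms of (2).

Call a power of two $p$ *good* if $p=\min(1,\zeta s^2\theta_Q/c_0)$ for some $\zeta\in[1,16]$. A good value exists. Every good value is at least $s$, by the first inequality in (4), and satisfies $p/s^2\le16\theta_Q/c_0$.

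If $p=1$, the $\Gamma$ term of Lemma 4.1 vanishes and $\Delta_E/(pr)\le\Delta_E/s$. If $p<1$, then $s^2\theta_Q<c_0$, so the minimum in (4) must be $\Gamma$. Hence

$$
\frac\Gamma p\le\frac{\theta_Q}{c_0},\qquad
\frac{\Delta_E}{pr}\le\frac{c_0\Delta_E}{s\theta_Q}\cdot\frac1{sr}\le\frac{\theta_Q}{c_0}.
$$

Every good $p$ therefore gives variance $O(\varepsilon^2T_Q^2/c_0)$. For large $c_0$, some median in step 2 is then at least $T_Q/2$. It follows that $T_Q\le\widetilde T\le8T_Q$, so step 3 selects a good $p$.

*Accuracy.* The numbers $\binom{\hat d_v}2$ for $v\in Q$ are within a factor four of each other. We may thus scale the weights in each of the four sums to lie in $[1/4,1]$. Each numerator has mean at least $T_Q/4$ and the variance just computed. Each denominator has mean at least $|Q|/4$. Its variance is at most $|Q|(1/r-1)\le\varepsilon^2|Q|^2/c_0$, by (4) and $T_Q\le|Q|\Delta_V$.

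For large $c_0$, all four medians have relative error at most $\varepsilon/10$. Together with (3), this proves the theorem. ∎

### B.2 Many unbalanced hidden matchings

Let $\kappa=2^{14}$, $t\ge 1$ and $N_1,N_2\ge\kappa t$. In a *matching instance*, Alice holds a uniform string $\xi=(x,y)\in\{\pm1\}^{N_1}\times\{\pm1\}^{N_2}$. Bob holds a uniform matching $M$ of size $t$ between $[N_1]$ and $[N_2]$, together with labels $w_{ii'}=\beta x_iy_{i'}$ for $(i,i')\in M$. The *answer* $\beta$ is a uniform sign, and $\xi,M,\beta$ are independent.

**Lemma B.1.** Suppose that for $k$ independent instances, one $S$-bit message from Alice lets Bob guess the answers with average error at most $1/10$. Then $S=\Omega(k\Lambda)$, where $\Lambda=\sqrt{N_1N_2/t}$.

*Proof.* Fix the protocol's randomness by averaging, and let $\Pi$ be the message. Let $Z_j$ consist of $M_j$, $\beta_j$, and the coordinates of $\xi_j$ covered by $M_j$. Put $W_j=(\Pi,Z_{-j})$ and $I_j=I(\xi_j;W_j)$. Bob's $j$-th guess is a function of $W_j$ and his $j$-th input. The pair $(\xi_j,W_j)$ is independent of $(M_j,\beta_j)$.

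*Direct sum.* The matching covers each coordinate with probability at most $1/2$. The chain rule and Lemma A.2(2) give

$$
I_j=I(Z_j;W_j)+I(\xi_j;\Pi\mid Z)\le I_j/2+I(\xi_j;\Pi\mid Z).
$$

The strings $\xi_j$ are independent given $Z=(Z_1,\dots,Z_k)$. Lemma A.2(1) therefore gives $\sum_jI_j=O(S)$.

*One instance.* Let $f$ be the density of $\xi_j$ given $W_j$, relative to the uniform measure. Put $u=\Lambda/100$ and $f_0=f\cdot\mathbf 1[f\le e^u]$. We have $\mathbb E\ln f(\xi_j)=I_j$, and the negative part of $\ln f(\xi_j)$ has expectation at most $1/e$. By Markov's inequality,

$$
\mathbb E\|f-f_0\|_1\le(I_j+1)/u.
$$

Fix $W_j$ and $M=M_j$. For $F\subseteq M$, write $V(F)$ for its set of endpoints. The density that $f_0$ induces on the labels has Fourier coefficient $\beta^{|F|}\hat f_0(V(F))$ at $F$. Let $\mathrm{TV}_j$ be the total variation distance between the label distributions for $\beta=1$ and $\beta=-1$. Cauchy–Schwarz and Parseval give

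$$
\mathrm{TV}_j\le\|f-f_0\|_1+\Big(\sum_{\emptyset\ne F\subseteq M}\hat f_0(V(F))^2\Big)^{1/2}.
$$

A fixed set with $d$ coordinates on each side equals some $V(F)$ with probability

$$
\frac{\binom td}{\binom{N_1}d\binom{N_2}d}\le\Big(\frac t{N_1}\Big)^d\Big(\frac d{N_2}\Big)^d=\Big(\frac d{\Lambda^2}\Big)^d.
$$

So the expectation over $M$ of the sum of squares is at most $\sum_{d=1}^t(d/\Lambda^2)^dE_d$, where $E_d=\sum_{|J|=2d}\hat f_0(J)^2$. Since $\|f_0\|_1\le1$ and $0\le f_0\le e^u$, Lemma A.1 gives $E_d\le\delta^{-2d}e^{2u\delta}$ for all $\delta\in(0,1]$.

- For $d\le u$, take $\delta=d/u$. The $d$-th term is at most $(eu/\Lambda)^{2d}=(e/100)^{2d}$.
- For $d>u$, take $\delta=1$. Since $d/\Lambda^2\le t/\Lambda^2\le\kappa^{-2}$, the term is at most $(e/\kappa)^{2d}$.

The total is below $0.03^2$. As $\Lambda\ge\kappa$, we obtain $\mathbb E\,\mathrm{TV}_j\le0.04+100I_j/\Lambda$. Average error at most $1/10$ forces the average of $\mathbb E\,\mathrm{TV}_j$ to be at least $0.8$. Hence $\sum_jI_j=\Omega(k\Lambda)$. ∎

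### B.3 Signed graphs

We first round the parameters of Theorem 5.2 to powers of two. In this order, round down $L/2$ to $\ell$, then $\min(a,\ell)$ to a new $a$, then $\min(\Delta_V,\ell a)$ to $\Delta$. Round $b$ and $T$ down, and increase $C$ and then $m$ by suitable constant factors. By feasibility, every parameter changes by only a constant factor, and

$$
a\le\min(\ell,\Delta),\quad \Delta\le\ell a,\quad b\le C,\quad \max(b,\Delta)\le T\le C\Delta,\quad \max(C\ell,T/b,\Delta)\le m. \tag{5}
$$

In particular $T/a\le C\ell\le m$. Also $\max(a,b)=\Theta(\Delta_E)$.

Round $\lambda+1$ down to a power of two $\lambda'$. Since $\lambda\le L/16$, we have $\lambda'\le\ell$, and so $\lambda'T/\Delta\le m$. Finally, round $1/(200\varepsilon^2)$ down to a power of two $K_0\ge1$.

We work with tripartite graphs on parts $P,X,Y$, with a sign on each edge and on each node of $P$. The sign of a triangle is the product of its three edge signs and its node sign. Unspecified signs are $+1$.

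Alice has a fixed graph, known to Bob. She chooses the signs of its edges and of a fixed set of nodes of $P$. Bob adds nodes and edges, chooses the remaining signs, and *marks* some nodes of $P$. The result is *legal* if:

1. it has $O(m)$ edges, Alice signs $O(m/\lambda')$ nodes, and those of them that are unmarked are isolated;
2. it has $O(C)$ marked nodes, each with at most $2\ell$ neighbors and at most $\Delta$ triangles;
3. it has exactly $T$ triangles, each containing a marked node, and each edge lies in at most $\max(a,b)$ of them.

*Two basic graphs.* For a power of two $1\le\sigma\le\Delta$, let $k=\min(a,\sigma)$ and $k'=\min(a,\sigma/k)$. A *$\sigma$-core* consists of $\sigma/(kk')$ disjoint complete bipartite graphs, each with $k'$ nodes in $X$ and $k$ in $Y$. It has $\sigma$ edges and maximum degree at most $a$. Its sides have $\max(\sigma/a,1)$ and $\max(\sigma/a,k)$ nodes, both at most $\ell$.

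An *$(\alpha,\sigma)$-book* joins $\alpha$ marked nodes to all nodes of a $\sigma$-core. Let $H(\alpha,\sigma)$ consist of $T/(\alpha\sigma)$ disjoint books. It is legal when $\alpha\le b$, $\alpha\sigma\le T$, $T/\sigma\le C$ and $T/\alpha\le m$. By (5), these conditions hold for

$$
H_1=H\big(b,\max(1,T/C)\big)\qquad\text{and}\qquad H_2=H\big(\min(b,T/\Delta),\Delta\big).
$$

**Lemma B.2.** The players can turn a legal signed graph into a stream for a graph in $\mathcal G$, with Alice's edges first. If the triangle signs sum to $\Sigma$, then $T(D)=3T+\Sigma$. Both clustering coefficients equal $T(D)$ divided by a number known to Bob.

*Proof.* Bob first adds a disjoint copy of $H_2$ with all signs positive. Let $d^*=U-\lambda-1$, so $d^*\in D^-$ and $d^*\ge2\ell$. Write $z$ for the signs. The players proceed as follows, each transforming their own edges.

1. Replace each $v\in P$ by twins $v^+,v^-$ that inherit its edges. Negate the signs of the edges from $v^-$ to $X$.
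2. Replace each node $u$ by two copies $(u,\pm1)$. Replace each edge $uu'$ by the two edges $\{(u,\iota),(u',\iota z_{uu'})\}$ for $\iota=\pm1$. This preserves degrees. A triangle yields two disjoint triangles if its edge signs have product $+1$, and none otherwise.
3. If $v$ is marked or signed by Alice, the player who knows $z_v$ attaches $2\lambda+1$ new leaves to each copy of $v^{-z_v}$. If $v$ is marked and has degree $d$ in the signed graph, Bob also attaches $d^*-d$ new leaves to each of its four copies.
4. For every node of degree in $D^+$ that does not come from a marked node, Bob attaches leaves until its degree is $U+\lambda$.

Bob can carry out step 4. The only such nodes whose degrees he does not know come from unmarked nodes signed by Alice. These, like the leaves, have degree at most $2\lambda+1<L-\lambda$. Step 4 at most triples a degree, and step 3 adds $O(CL+m)$ edges, so there are $O(m)$ edges in total.

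For marked $v$, the two copies of $v^{z_v}$ have degree $d^*$, and the other two have degree $U+\lambda\notin D^+$. The former are the only nodes with degree in $D^+$. A signed triangle of sign $z$ thus contributes $1+z$ to $T(D)$, giving $T(D)=2T+(T+\Sigma)$. Moreover, $\Delta_V(D)\le\Delta$ and $\Delta_E(D)\le2\max(a,b)$.

Both coefficients equal $T(D)/\big(C(D)\binom{d^*}2\big)$, and $C(D)$ is twice the number of marked nodes. ∎

**Lemma B.3.** Let $K\le K_0$ be a power of two. Consider hidden signs in batches of size $K$, each batch indexed by $\mathbb F_2^{\log_2K}$. Suppose that for every batch $(\beta_j)$ and every character $\chi$ of this group, Bob can complete Alice's graph legally with

$$
\Sigma(\chi)=\frac TK\sum_j\chi(j)\beta_j.
$$

Then an $S$-bit algorithm as in Theorem 5.2 yields an $O(S\log(1/\varepsilon))$-bit message from which Bob guesses the signs with average error at most $1/10$.

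*Proof.* Run $O(\log(1/\varepsilon))$ copies and take the median, reducing the failure probability to $\varepsilon^2$. Alice sends their states. Bob continues from these states once for every batch and character.

Since $T(D)\le4T$, Lemma B.2 gives him an estimate $\widehat\Sigma(\chi)$ with error at most $4\varepsilon T$, except with probability $\varepsilon^2$. After clipping to $[-T,T]$, its mean squared error is at most $20\varepsilon^2T^2$. He computes $\hat\beta_j=\frac KT\,\mathbb E_\chi[\chi(j)\widehat\Sigma(\chi)]$. By Parseval,

$$
\mathbb E\sum_j(\hat\beta_j-\beta_j)^2\le20\varepsilon^2K^2\le K/10.
$$

He guesses the sign of $\hat\beta_j$. Each wrong guess contributes at least one to this sum. ∎

### B.4 Proof of Theorem 5.2

Write $\Phi_1,\dots,\Phi_4$ for the four terms of $\Phi(\frac m{\lambda+1},\Gamma_\varepsilon)$. It suffices to show that the message length in Lemma B.3 is $\Omega(\min(m,\Phi_i))$ for each $i$.

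**First and fourth terms.** Choose a set $F$ from the following table. Every triangle contains exactly one member of $F$, and each member lies in exactly $u$ triangles.

| $F$ | $u$ | cost $\rho$ |
|---|---|---|
| the $X$–$Y$ edges of $H_1$ | $b$ | $1$ |
| the $P$–$X$ edges of $H_2$ | $a$ | $1$ |
| the $P$-nodes of $H_2$ | $\Delta$ | $\lambda'$ |

In each case $|F|=T/u$ and $\rho|F|\le m$. Alice holds $R=m/(\rho|F|)$ disjoint copies of $F$, one per batch. Let $K=\min(K_0,|F|)$.

Index $F$ by binary strings. In the edge cases, $F$ is a disjoint union of equal complete bipartite graphs. We index an edge by concatenating the index of its component with the indices of its two endpoints within that component. The first $\log_2K$ bits split $F$ into $K$ equal classes. In each copy, Alice gives all of class $j$ the same sign $\beta_j$, chosen independently and uniformly.

Bob completes the requested copy to $H_1$ or $H_2$. In the edge cases, the value of $\chi$ on the class of an edge $vv'$ factors as $\psi(v)\psi(v')$ for some node signs $\psi$, because each bit position is determined by the endpoint on a fixed side. He gives sign $\psi(v)$ to all edges from $v$ to the third part. In the node case, he gives sign $\chi(j)$ to all edges from class $j$ to $X$.

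Every triangle of class $j$ now has sign $\chi(j)\beta_j$. Lemmas B.3 and A.2(3) give the bound

$$
\Omega(RK)=\Omega\Big(\frac m\rho\min\Big(1,\frac u\theta\Big)\Big).
$$

The first two rows give $\Omega(\min(m,\Phi_1))$, and the third gives $\Omega(\Phi_4)$. We may assume from now on that $\Phi_1\le m$, since otherwise we are done. Set $K=K_0$.

**Third term.** Suppose first that $b\Delta>T/K$. Then

$$
\Phi_1\Phi_4=\Omega\big(\Phi_3^2\min(b,b\Delta/\theta)\big)=\Omega(\Phi_3^2),
$$

so the previous bounds suffice. Otherwise, use one batch of $K$ matching instances with

$$
t=\frac T{Kb\Delta},\qquad N_1=\frac{\kappa m}{Kb\lambda'},\qquad N_2=\frac{\kappa m}{K\Delta}.
$$

The inequalities $\lambda'T/\Delta\le m$ and $T/b\le m$ give $N_1,N_2\ge\kappa t$.

For each coordinate $x_i$, Alice creates $b$ isolated nodes of $P$ with sign $x_i$. For each coordinate $y_{i'}$, she creates a $\Delta$-core whose edges have sign $y_{i'}$. In total she signs $\kappa m/\lambda'$ nodes and $\kappa m$ edges.

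For each pair $(i,i')$ in the matching of instance $j$, Bob joins the corresponding nodes and core into a book. He gives its $P$–$X$ edges the sign $\chi(j)w_{ii'}$. These books form $H(b,\Delta)=H_2$, so the graph is legal. Instance $j$ has $T/K$ triangles, all of sign $\chi(j)\beta_j$. Lemmas B.3 and B.1 give

$$
\Omega\big(K\sqrt{N_1N_2/t}\big)=\Omega\big(m\sqrt{K/(\lambda'T)}\big)=\Omega(\Phi_3).
$$

**Second term.** Put

$$
\gamma_1=\min(\Delta/\kappa,\ T/K,\ m/K),\qquad \gamma_2=\min(Ca,\ T/K,\ C\ell/K).
$$

Then $\gamma_1+\gamma_2=\Omega(\min(\Gamma_\varepsilon,\theta))$. It suffices to prove the bound $\Omega(m\sqrt\gamma/\theta)$ for each $\gamma\in\{\gamma_1,\gamma_2\}$. If $\gamma<a^2$, this follows from the first term. Otherwise, use matching instances with $t=\gamma/a^2$ and $N_1=N_2=\kappa t$.

A *fan* for an instance has $h$ hubs, $N_1$ left groups and $N_2$ right groups, with $a$ nodes in each group. Alice joins every hub to left group $i$ by edges of sign $x_i$, and to right group $i'$ by edges of sign $y_{i'}$. To close a fan of instance $j$, Bob joins the two groups of each matched pair $(i,i')$ completely, with sign $\chi(j)w_{ii'}$. This uses $\gamma$ edges and creates $h\gamma$ triangles of sign $\chi(j)\beta_j$. Each of Alice's edges lies in at most $a$ triangles, and each of Bob's lies in $h$.

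We will choose a power of two $1\le h\le T/(K\gamma)$. A batch has $K$ instances, with $T/(Kh\gamma)$ fans for each, and so $\varphi=T/(h\gamma)$ fans in all. Alice builds $R=ma/T\ge1$ batches, using $2\kappa m$ edges. Bob closes the fans of the requested batch and marks its $P$-nodes. He uses $T/h$ edges and creates $T$ triangles. Provided the graph is legal, Lemmas B.3 and B.1 give

$$
\Omega(RK\sqrt t)=\Omega(m\sqrt\gamma/\theta).
$$

To obtain legality, split the fans of each batch into sets of $\nu$, and identify corresponding $P$-nodes within each set. Nodes of $X$ and $Y$ stay private to their fans, so no parallel edges or new triangles arise. It remains to choose $h$ and $\nu$.

*Case $\gamma=\gamma_1$.* Put the hubs in $P$, the left groups in $X$ and the right groups in $Y$. Take

$$
h=\min\big(b,\ T/(K\gamma),\ T/\Delta\big),\qquad \nu=\Delta/(\kappa\gamma).
$$

Then $1\le\nu\le\varphi$. A marked node has $2\nu\kappa\gamma/a=2\Delta/a\le2\ell$ neighbors and $\nu\gamma\le\Delta$ triangles. There are $h\varphi/\nu=\kappa T/\Delta\le\kappa C$ marked nodes. Bob uses $T/h=\max(T/b,K\gamma,\Delta)\le m$ edges, and $h\le b$. The graph is legal.

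*Case $\gamma=\gamma_2$.* Put the hubs in $X$, the left groups in $P$ and the right groups in $Y$. Take

$$
h=\min\big(a,\ T/(K\gamma),\ \Delta/a\big),\qquad \nu=\min\big(\ell/a,\ \Delta/(ha),\ \varphi\big).
$$

Again $1\le\nu\le\varphi$. A marked node has at most $\nu(h+a)\le2\ell$ neighbors and at most $\nu ha\le\Delta$ triangles. Bob uses $T/h=\max(T/a,K\gamma,Ta/\Delta)\le C\ell\le m$ edges, and $h\le a$. The number of marked nodes is

$$
\frac\varphi\nu\cdot\frac{\kappa\gamma}a=\kappa\max\Big(\frac T{h\ell},\frac T\Delta,\frac\gamma a\Big)\le\kappa C.
$$

This graph is also legal, which completes the proof. ∎

### B.5 The corollaries

We return to the unrounded parameters.

**Proof of Corollary 5.3.** The two bounds differ only in their second terms. Since $\Delta_V\le m$ and $a\le L$, we have $\Gamma_\varepsilon\ge\varepsilon^2\Gamma_1$, so these terms are within a factor $1/\varepsilon$.

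If $\lambda=0$, the third term is $m/\sqrt\theta$ and dominates both second terms. This also gives the displayed formula. If $T\le CL$, then $\theta\le\varepsilon^2CL\le2\varepsilon^2m$, and hence $\min(\Gamma_1,\theta)\le2\min(\Gamma_\varepsilon,\theta)$. ∎

**Proof of Corollary 5.4.** Every graph in the class has $\Delta_E(D)=O(C+L)$, $\Delta_V(D)=O(\min(L^2,m))$ and $\Gamma(D)=O(L^2+CL)$. Substitute these bounds in (2), with $N=m/(\lambda+1)$. The second term is at most a constant times the first. Since $\theta\le T=O(C\min(L^2,m))$, the third is at most a constant times the geometric mean of the first and fourth. Theorem 4.2 now gives the upper bound.

For the lower bound, take $\Delta_E=\min(T,\max(C,2L))$ and $\Delta_V=\min(T,2L^2,m)$. Then $a=\min(T,L)$ and $b=\min(T,C)$. These choices of $\Delta_E$ and $\Delta_V$ are at least their values in the given graph, so $T\le\min(C\Delta_V,mb)$. The other inequalities of Definition 5.1 are immediate. The first and fourth terms of Theorem 5.2 give the stated bound, because $\theta\le T$ makes the truncations at $T$ immaterial. ∎
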